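# A short proof of Ivić's mean value theorems in the critical strip

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k\ge3$ and $\frac12<\sigma<1$ be fixed, and write
$$\int_1^T|\zeta(\sigma+it)|^{2k}\,dt=T\sum_{n=1}^\infty d_k^2(n)n^{-2\sigma}+R(k,\sigma;T).$$
Ivić gave two bounds for $R(k,\sigma;T)$, by two different arguments. We obtain both from a single application of the maximum modulus principle to the error term, regarded as a holomorphic function of $\sigma$. The second bound comes out with a smaller exponent. The argument also applies to the Rankin–Selberg series and to zeta-functions of cusp forms.

## 1. Introduction

The object of this note is to simplify the evaluation of the even moments of $\zeta(s)$, $s=\sigma+it$, for fixed $\frac12<\sigma<1$. With $\zeta^k(s)=\sum d_k(n)n^{-s}$, the quantity to be estimated is
$$R(k,\sigma;T):=\int_1^T|\zeta(\sigma+it)|^{2k}\,dt-T\sum_{n=1}^\infty d_k^2(n)n^{-2\sigma}.\tag{1.1}$$
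A bound containing $\varepsilon$ is asserted for every $\varepsilon>0$, and implied constants may depend on all fixed parameters.

For $k=1$ the error term has exact order $T^{2-2\sigma}$ (see [14]), and for $k=2$ it is $O(T^{2-2\sigma}\log^3T)$ (see [11]). For larger $k$, results are stated in terms of two constants. The first, $\sigma_k^*$, is the infimum of those $\alpha\ge\frac12$ for which
$$\int_1^T|\zeta(\alpha+it)|^{2k}\,dt\ll T^{1+\varepsilon}.\tag{1.2}$$
The second belongs to the divisor problem. Write $\sum_{n\le x}d_k(n)=xP_{k-1}(\log x)+\Delta_k(x)$ with the usual polynomial $P_{k-1}$. Then
$$\beta_k:=\inf\Big\{b\ge0:\ \int_1^X\Delta_k^2(x)\,dx\ll X^{1+2b}\Big\}.\tag{1.3}$$

A bound for (1.1) in the range $\sigma>\sigma_k^*$ appears in [9, Chapter 8]. Kanemitsu, Sankaranarayanan and Tanigawa [15], building on work of Matsumoto [16], found one whose exponent tends to zero as $\sigma\to1$. Ivić [12, Theorems 1 and 2] improved on both by showing that
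$$R(k,\sigma;T)\ll T^{\frac{2(1-\sigma)}{1-\beta_k}+\varepsilon}\qquad(\max(\beta_k,\tfrac12)<\sigma<1),\tag{1.4}$$
$$R(k,\sigma;T)\ll T^{\frac{2(1-\sigma)}{2-\sigma_k^*-\sigma}+\varepsilon}\qquad(\sigma_k^*<\sigma<1).\tag{1.5}$$

For (1.4) he truncates the series for $\zeta^k(s)$ at a point where $\Delta_k$ is small. He then applies mean value theorems to the Dirichlet polynomial and to the remainder integral, estimates two oscillatory cross terms, and optimizes the length of the polynomial. For (1.5) he starts again, with a smoothed polynomial and a contour shift. I know of no other proof of these bounds. The later Rankin–Selberg result reported in [13, Theorem B] uses the same method. The recent mean value theorem of Brevig and Kouroupis [3, Theorem 1] likewise rests on a smoothed approximation and the Montgomery–Vaughan inequality.

The proof below needs no approximation to $\zeta^k(s)$, no mean value theorem for Dirichlet polynomials and no optimization. We observe that
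$$\int_T^{2T}\zeta^k(z+it)\,\zeta^k(z-it)\,dt$$
is holomorphic in $z$ and equals the $2k$-th moment when $z$ is real. After the diagonal terms are subtracted, it is bounded on any fixed line to the right of $\Re z=1$. On a line to the left of $\sigma$ a crude upper bound is enough. The exponent at $z=\sigma$ then follows by linear interpolation.

The ingredients are classical. Convexity of mean values is due to Hardy, Ingham and Pólya [7]. For its local form, in a rectangle with a rapidly decaying factor, see Balasubramanian and Ramachandra [2]. Treating a mean square through the holomorphic product $\zeta(u)\zeta(v)$ is familiar from Atkinson [1]. That an upper bound on one line yields an asymptotic formula further to the right goes back to Carlson [4]. What is added here is the use of convexity for the *error term*, instead of the moment.

The results are stated in Section 2 and proved in Section 3. Sections 4 and 5 treat the two other Dirichlet series considered in [12].

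## 2. Bounds for the higher moments

The first theorem is Ivić's bound (1.4), in its full range.

**THEOREM 1.** *Let $k\ge3$ be an integer and let $\max(\beta_k,\frac12)<\sigma<1$, both fixed. Then*
$$R(k,\sigma;T)\ll T^{\frac{2(1-\sigma)}{1-\beta_k}+\varepsilon}.\tag{2.1}$$

**THEOREM 2.** *Let $k\ge3$ be an integer and let $\sigma_k^*<\sigma<1$, both fixed. Then*
$$R(k,\sigma;T)\ll T^{\frac{1-\sigma}{1-\sigma_k^*}+\varepsilon}.\tag{2.2}$$

**Remark 1.** For $\sigma>\sigma_k^*$ we have $2-\sigma_k^*-\sigma<2(1-\sigma_k^*)$. Hence (2.2) implies (1.5), and its exponent is strictly smaller throughout the range.

## 3. Proof of Theorems 1 and 2

Both theorems come from the following lemma. We state it for a general series, since the proof is no longer than for $\zeta^k(s)$.

**LEMMA.** *Let $f(s)=\sum a_nn^{-s}$ for $\sigma>1$, with real coefficients $a_n\ll n^\varepsilon$, and let $0<\alpha<1$. Suppose that $f$ continues holomorphically to $\sigma\ge\alpha$, apart from a possible pole at $s=1$, and that for some $A$ we have $f(s)\ll|t|^A$ when $\alpha\le\sigma\le2$, $|t|\ge1$. Suppose also that*
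$$\int_1^T|f(\alpha+it)|^2\,dt\ll T^{\lambda+\varepsilon},\qquad\text{where}\quad\lambda\ge\max(1,\,2-2\alpha).\tag{3.1}$$
*Then, for fixed $\sigma$ with $\max(\alpha,\frac12)<\sigma\le1$,*
$$\int_1^T|f(\sigma+it)|^2\,dt=T\sum_{n=1}^\infty a_n^2n^{-2\sigma}+O\Big(T^{\frac{\lambda(1-\sigma)}{1-\alpha}+\varepsilon}\Big).\tag{3.2}$$

**Proof.** Put $\theta=\lambda/(1-\alpha)$, so that $\theta\ge2$, and fix $0<\delta<\frac12$. For $T\ge2$ consider
$$E(z):=\int_T^{2T}f(z+it)f(z-it)\,dt-T\sum_{n\le T}a_n^2n^{-2z}$$
on the rectangle
$$\alpha\le\Re z\le1+2\delta,\qquad|\Im z|\le T/2.$$
Here $1\le|\Im(z\pm it)|\le3T$. Thus $E$ is holomorphic on the rectangle, and it is bounded there by a fixed power of $T$.

*The left side, $\Re z=\alpha$.* Using $|uv|\le\frac12(|u|^2+|v|^2)$, the relation $f(\bar s)=\overline{f(s)}$ and (3.1), we get
$$|E(z)|\le\int_1^{3T}|f(\alpha+it)|^2\,dt+T\sum_{n\le T}a_n^2n^{-2\alpha}\ll T^\delta\big(T^\lambda+T+T^{2-2\alpha}\big)\ll T^{\lambda+\delta}.\tag{3.3}$$

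*The right side, $\Re z=1+2\delta$.* Now $a_nn^{-z}\ll n^{-1-\delta}$, so we may multiply the two series and integrate term by term:
$$E(z)=T\sum_{n>T}a_n^2n^{-2z}+\sum_{m\ne n}\frac{a_ma_n}{(mn)^z}\int_T^{2T}\Big(\frac mn\Big)^{it}dt.$$
The first term is $O(1)$. In the second it suffices, by symmetry, to take $m=n+h$ with $h\ge1$. The integral then has modulus at most $2/\log(m/n)\le2m/h$. Therefore
$$E(z)\ll1+\sum_{n,h\ge1}\frac1{n^{1+\delta}(n+h)^\delta h}\le1+\zeta^2(1+\delta)\ll1.\tag{3.4}$$

*The interior.* By (3.3) and (3.4), the function
$$E(z)\,T^{\theta(z-1-2\delta)}\,e^{z^2}$$
is $O(1)$ on both vertical sides, uniformly in $T$. It is also $O(1)$ on the horizontal sides, where $e^{z^2}\ll e^{-T^2/4}$. By the maximum modulus principle it is $O(1)$ at $z=\sigma$, that is,
$$E(\sigma)\ll T^{\theta(1-\sigma+2\delta)}.$$

Since $\sigma>\frac12$, we have $T\sum_{n>T}a_n^2n^{-2\sigma}\ll T^{2-2\sigma+\delta}$. As $\theta\ge2$, it follows that
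$$\int_T^{2T}|f(\sigma+it)|^2\,dt=T\sum_{n=1}^\infty a_n^2n^{-2\sigma}+O\big(T^{\theta(1-\sigma+2\delta)}\big).$$
Apply this with $T/2,T/4,\dots$ in place of $T$, as long as these numbers are at least $2$, and add. The remaining interval lies in $[1,4]$ and contributes $O(1)$. Since $\delta$ may be arbitrarily small, (3.2) follows. ∎

**Proof of Theorem 1.** Fix $\alpha$ with $\beta_k<\alpha<\sigma$. We check that the Lemma applies to $f=\zeta^k$ with $\lambda=2$. This is the easy half of Titchmarsh's description of $\beta_k$ [17, Theorem 12.5], and we include the argument.

For $\Re w>1$, partial summation gives
$$\frac{\zeta^k(w)}w=\sum_{j=0}^{k-1}\frac{P_{k-1}^{(j)}(0)}{(w-1)^{j+1}}+\int_0^\infty\Delta_k(e^u)e^{-wu}\,du.\tag{3.5}$$
By (1.3), applied on dyadic intervals, $\int_1^\infty\Delta_k^2(x)x^{-2b-1}dx$ is finite for every $b>\beta_k$. Equivalently, $\Delta_k(e^u)e^{-bu}\in L^2(0,\infty)$. By the Cauchy–Schwarz inequality, the integral in (3.5) therefore converges absolutely and is holomorphic for $\Re w>\beta_k$, and it is bounded for $\Re w\ge\alpha$. So (3.5) persists there, and it gives the growth condition of the Lemma with $A=1$.

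On the line $w=\alpha+it$ the integral is the Fourier transform of an $L^2$ function, so it is square integrable by Plancherel's theorem. The finite sum is $O(1/t)$ for $t\ge1$. Hence
$$\int_1^T|\zeta(\alpha+it)|^{2k}\,dt\ll T^2\int_1^\infty\Big|\frac{\zeta^k(\alpha+it)}{\alpha+it}\Big|^2dt\ll T^2.$$
The Lemma now gives $R(k,\sigma;T)\ll T^{2(1-\sigma)/(1-\alpha)+\varepsilon}$. Taking $\alpha$ close to $\beta_k$ proves (2.1). ∎

**Proof of Theorem 2.** By the definition of $\sigma_k^*$, the bound (1.2) holds for values $\alpha\in[\frac12,\sigma)$ arbitrarily close to $\sigma_k^*$. This is (3.1) for $f=\zeta^k$ with $\lambda=1$. The growth condition follows from the elementary bound $\zeta(s)\ll|t|$ for $\Re s\ge\frac12$, $|t|\ge1$. The Lemma gives (2.2). ∎

The proofs of both theorems are now complete. In the rest of the note we insert published moment bounds to obtain explicit exponents.

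**Corollary 1.** *For $3\le k\le6$ and $\frac12<\sigma<1$,*
$$R(k,\sigma;T)\ll T^{\frac{k+2}2(1-\sigma)+\varepsilon}.$$

Indeed, the fourth and twelfth moments of $|\zeta(\frac12+it)|$ over $[1,T]$ are $O(T^{1+\varepsilon})$ and $O(T^{2+\varepsilon})$ respectively (see [17, Chapter 7] and Heath-Brown [8]). By Hölder's inequality, (3.1) holds with $\alpha=\frac12$ and $\lambda=(k+2)/4$. The resulting coefficients of $1-\sigma$ are $\frac52,3,\frac72,4$. Those of [12, Corollary 1] are $3,\frac{16}5,\frac{40}{11},4$.

**Corollary 2.** *We have*
$$\begin{aligned}
R(3,\sigma;T)&\ll T^{\frac{12}5(1-\sigma)+\varepsilon}&&(\tfrac7{12}<\sigma<1),\\
R(4,\sigma;T)&\ll T^{\frac83(1-\sigma)+\varepsilon}&&(\tfrac58<\sigma<1),\\
R(5,\sigma;T)&\ll T^{\frac{60}{19}(1-\sigma)+\varepsilon}&&(\tfrac{41}{60}<\sigma<1),\\
R(6,\sigma;T)&\ll T^{\frac72(1-\sigma)+\varepsilon}&&(\tfrac57<\sigma<1).
\end{aligned}$$

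This is Theorem 2 combined with the bounds $\sigma_3^*\le\frac7{12}$, $\sigma_4^*\le\frac58$, $\sigma_5^*\le\frac{41}{60}$, $\sigma_6^*\le\frac57$ of [9, Chapter 8]. In these ranges it sharpens both corollaries of [12].

**Remark 2.** On the Lindelöf hypothesis $\sigma_k^*=\frac12$, so Theorem 2 gives $R(k,\sigma;T)\ll T^{2-2\sigma+\varepsilon}$. The conditional exponent in [12, Remark 2] is $4k(1-\sigma)/(k+1)$. The example $f=\zeta$ shows that for $\alpha=\frac12$, $\lambda=1$ the exponent $2-2\sigma$ in the Lemma cannot be lowered.

**Remark 3.** The error term in (3.2) is $o(T)$ as soon as $\sigma>1-(1-\alpha)/\lambda$. This is the threshold in Carlson's theorem [17, Theorem 7.9], so the Lemma is a quantitative form of that result.

## 4. The mean square of the Rankin–Selberg series

Let $a(n)$ be the Fourier coefficients of a holomorphic Hecke eigen cusp form of weight $\kappa$ for $SL(2,\mathbb Z)$, with $a(1)=1$. The numbers $\tilde a(n)=a(n)n^{(1-\kappa)/2}$ are real, and they are $O(n^\varepsilon)$ by Deligne's theorem. The series
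$$Z(s):=\zeta(2s)\sum_{n=1}^\infty\tilde a(n)^2n^{-s}=\sum_{n=1}^\infty c_nn^{-s}$$
therefore has real coefficients $c_n\ll n^\varepsilon$. Its continuation has polynomial growth in vertical strips and no pole other than $s=1$.

Let $\mu$ be the least number for which $\zeta(\frac12+it)\ll t^{\mu+\varepsilon}$ as $t\to\infty$. Classically $\mu\le\frac16$.

**THEOREM 3.** *For fixed $\frac12<\sigma\le1$,*
$$\int_1^T|Z(\sigma+it)|^2\,dt=T\sum_{n=1}^\infty c_n^2n^{-2\sigma}+O\big(T^{(3+2\mu)(1-\sigma)+\varepsilon}\big).\tag{4.1}$$

**Proof.** By [13, (4.3)] we have $\int_1^T|Z(\frac12+it)|^2dt\ll T^{3/2+\mu+\varepsilon}$. Apply the Lemma with $\alpha=\frac12$ and $\lambda=\frac32+\mu$. ∎

**Remark 4.** Since $3+2\mu\le\frac{10}3$, this contains the bound $O(T^{4-4\sigma+\varepsilon})$ of [12, Theorem 3].

## 5. Moments of the zeta-function of a cusp form

With $\tilde a(n)$ as in Section 4, the series $F(s)=\sum\tilde a(n)n^{-s}$ continues to an entire function of polynomial growth in vertical strips. The coefficients $(\tilde a*\tilde a)(n)$ of $F^2(s)$ are again real and $O(n^\varepsilon)$.

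**THEOREM 4.** *For fixed $\frac12<\sigma\le1$,*
$$\int_1^T|F(\sigma+it)|^2\,dt=T\sum_{n=1}^\infty\tilde a(n)^2n^{-2\sigma}+O\big(T^{2(1-\sigma)+\varepsilon}\big),\tag{5.1}$$
*and for fixed $\frac58<\sigma\le1$,*
$$\int_1^T|F(\sigma+it)|^4\,dt=T\sum_{n=1}^\infty(\tilde a*\tilde a)(n)^2n^{-2\sigma}+O\big(T^{\frac83(1-\sigma)+\varepsilon}\big).\tag{5.2}$$

**Proof.** By Good [6] and Ivić [10] respectively,
$$\int_1^T|F(\tfrac12+it)|^2\,dt\ll T^{1+\varepsilon},\qquad\int_1^T|F(\tfrac58+it)|^4\,dt\ll T^{1+\varepsilon}.$$
Apply the Lemma with $\lambda=1$, first to $F$ with $\alpha=\frac12$ and then to $F^2$ with $\alpha=\frac58$. ∎

**Remark 5.** Formula (5.1) contains [12, Theorem 4], but no novelty is claimed for it (compare Good [5]). Formula (5.2) sharpens [12, Theorem 5] for $\sigma>\frac58$, the range in which that theorem is an asymptotic formula. In this comparison the denominator printed as $12-8\sigma$ in [12, (5.10)] is read as $11-8\sigma$, the value that appears in the proof there.
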